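\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}
\title{On the size of elliptic curve L-functions at the central point}
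\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, and nothing about the root number, we show that a positive proportion of all elliptic curves over $\Q$ have a central value of the size predicted by Keating and Snaith. The same holds for the central derivative, and for the twist by any fixed Dirichlet character. In particular, the analytic order of the Tate--Shafarevich group is $H^{1/12+o(1)}$ for a positive proportion of curves, where $H$ is the height.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Statement of main results}
Keating and Snaith \cite{KS} conjectured that the nonzero central values in a family of L-functions are log-normally distributed. Conditional lower bounds in this direction are known for several families, among them the quadratic twists of a fixed elliptic curve (\cite{RS2}, \cite{Wo}). Here we treat the family of all elliptic curves over $\Q$. Each such curve $E$ has a unique model
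\[
E_{a,b}:\ y^2=x^3+ax+b,\qquad a,b\in\Z,
\]
such that no prime satisfies $p^4\mid a$ and $p^6\mid b$. Its height is $H=H(E)=\max(4|a|^3,27b^2)$. There are $\asymp X^{5/6}$ curves with $H\le X$, and densities refer to this ordering.

For a primitive Dirichlet character $\chi$, possibly trivial, let $L(s,E,\chi)$ be the L-function of the newform attached to the twist of $E$ by $\chi$, with central point $s=\hf$. By GRH we mean the Riemann Hypothesis for these functions, for the given $\chi$ and all $E$.

\begin{theo}\label{thm:value}
Fix $\chi$, and let $\kappa=1$ if $\chi$ is real and $\kappa=0$ otherwise. Assume GRH. For any $\alpha<\beta$, the elliptic curves with $L(\hf,E,\chi)\neq0$ and
\[
\alpha<\frac{\log|L(\hf,E,\chi)|+\frac{\kappa}{2}\log\log H}{\sqrt{\frac{1+\kappa}{2}\log\log H}}<\beta
\]
have positive lower density.
\end{theo}

\begin{theo}\label{thm:derivative}
Assume GRH. For any $\alpha<\beta$, the elliptic curves of analytic rank one with
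\[
\alpha<\frac{\log|L'(\hf,E)|-\frac12\log\log H}{\sqrt{\log\log H}}<\beta
\]
have positive lower density.
\end{theo}

Young \cite{Y1} obtained $\gg X^{5/6-\eps}$ curves with $L(\hf,E)\ne0$, under the Generalized Riemann Hypothesis and a hypothesis on the distribution of the root number in arithmetic progressions. It is now known unconditionally that analytic ranks zero and one each occur with positive lower density, by work of Bhargava, Shankar, Skinner and Zhang (\cite{BS}, \cite{BSk}, \cite{BSZ}). Those proofs use Selmer groups and Iwasawa theory, and they do not show that the nonzero values have the expected size.

The size is what governs the Tate--Shafarevich group. Suppose $E$ has analytic rank $\nu\le1$. By Gross--Zagier \cite{GZ} and Kolyvagin \cite{Ko}, its rank is $\nu$ and $\Sha(E)$ is finite. With $\Omega_E$ the real period and $c_p$ the Tamagawa numbers, put
\[
\mathcal S(E)=\frac{L^{(\nu)}(\hf,E)\,|E(\Q)_{\rm tors}|^2}{\Omega_E\prod_pc_p}.
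\]
The formula of Birch and Swinnerton-Dyer says that $\mathcal S(E)=|\Sha(E)|\operatorname{Reg}(E)$. A proof of it for $\nu\le 1$ is announced in the preprint \cite{O}, which we do not use.

\begin{coro}\label{cor:sha}
Assume GRH. For $\nu=0$ and for $\nu=1$, a set of elliptic curves of positive lower density has analytic rank $\nu$ and
\[
|\mathcal S(E)|=H^{1/12}(\log H)^{\nu-1/2}\exp\big(O(\sqrt{\log\log H})\big).
\]
\end{coro}

The relation $\mathcal S(E)=H^{1/12+o(1)}$ is the analogue of the Brauer--Siegel theorem considered by Hindry \cite{Hi}. The exponent $1/12$ also underlies the heuristics for ranks in \cite{Wa} and \cite{PPVW}. The upper bound follows from GRH. We know of no earlier result, even on GRH, giving $\mathcal S(E)\ge H^{c}$ with some $c>0$ on a set of positive density.

Characters of higher order give a second application.

\begin{coro}\label{cor:cyclic}
Let $K/\Q$ be cyclic of prime degree, and assume GRH for a nontrivial character of $K$. Then the elliptic curves with $\operatorname{rank}E(K)=\operatorname{rank}E(\Q)$ have positive lower density.
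\end{coro}

For results in degrees $3$ and $5$, where averages of Selmer groups are available, see \cite{RSh}.

The densities we obtain are very small. We do not prove that the root number is equidistributed; the argument is designed to avoid that problem.

\subsection{Overview of the proof}
We compare a lower bound for a mollified first moment with an upper bound for the mollified second moment. For $\chi$ trivial the approximate functional equation has the shape
\[
L(\hf,E)=\cA(E)+\epsilon_E\,\cB(E),
\]
where $\epsilon_E$ is the root number and the lengths of the sums $\cA$ and $\cB$ multiply to about $X$. The difficulty is that $\epsilon_E$ involves the M\"obius function of $4a^3+27b^2$. In \cite{Y1} the average of $\epsilon_E\cB(E)$ is assumed to be negligible. Low-lying zeros offer no way around this: the bound $25/14$ for the average rank in \cite{Y2} exceeds $3/2$, so it would not produce rank zero even if the signs were equidistributed.

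We average in addition over a large but fixed number $n$ of quadratic twists $E^{(d)}$. This changes the height only by a bounded factor. The root numbers of the twists are $\epsilon_E$ times explicit Legendre symbols, so the unknown sign factors out of the sum over $d$, and Cauchy's inequality removes it. What remains is a sum of $n$ almost orthogonal terms, each of bounded mean square after mollification. It is therefore $o(n)$, while the main term has size $n$. Bhargava and Shankar \cite{BS} used the single twist by $-1$ to control root numbers, and our device is an analytic version of theirs.

This plan needs the mean of $\cA$ and the mean square of $\cB$. If $\cA$ has length $X^u$, then $\cB^2$ has length $X^{2-2u}$. So we must average sums of length beyond $X^{2/3}$.

\begin{defi}
Let $D=4a^3+27b^2$. For primes $p\ge5$ let $\lambda(p)=-p^{-1/2}\sum_{x\bmod p}\leg{x^3+ax+b}{p}$, and define functions $\lambda(n)$ of $(a,b)$ by
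\[
\sum_n\lambda(n)n^{-s}=\prod_{p\ge5}\big(1-\lambda(p)p^{-s}+\mathbf 1_{p\nmid D}\,p^{-2s}\big)^{-1}.
\]
Fix a smooth $w\ge0$, supported in $[1,2]$, with integral $1$. Let $A=X^{1/3}$, $B=X^{1/2}$, and
\[
\av{\Phi}=\frac1{AB}\sum_{a,b}\Phi(a,b)\,w\Big(\frac aA\Big)w\Big(\frac bB\Big).
\]
If $\Phi$ is periodic, $\EE\Phi$ is its mean over a period, and $\|\Phi\|_k=(\EE|\Phi|^k)^{1/k}$.
\end{defi}

\begin{theo}\label{thm:mean}
There is an absolute constant $\eta>0$ such that, if $\Phi$ has period $m_0\le X^\eta$ and $|\Phi|\le1$, then
\[
\sum_{n_1n_2\le X^{2/3+\eta}}\frac{\big|\av{\lambda(n_1)\lambda(n_2)\Phi}-\EE\,\lambda(n_1)\lambda(n_2)\Phi\big|}{\sqrt{n_1n_2}}\ll X^{-2\eta}.
\]
\end{theo}

This theorem is unconditional. For sums over primes, Heath-Brown \cite{HB} reached the exponent $2/3$, Young \cite{Y2} reached $7/9$ on the Riemann Hypothesis for Dirichlet L-functions, and Baier and Zhao \cite{BZ} reached $7/10$ without it. The conditional result is extended to sums over integers in \cite{Y1}. We follow these papers in using Poisson summation and reciprocity. The absolute values in Theorem \ref{thm:mean} let one estimate serve for every moment we need.

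The mollifier is a product of truncated exponentials, as in \cite{RS1} and \cite{LR}. The second moment is bounded by the method of Soundararajan \cite{S} and Harper \cite{Ha}, and this is our only use of GRH. David, Florea and Lal\'in \cite{DFL} combined such a bound with a first moment to prove nonvanishing for cubic characters. Central limit theorems weighted by a mollified value appear in \cite{BELP}.

\subsection{Organization of the paper}
Section \ref{sec:review} sets up the approximate functional equation, and Section \ref{sec:root} describes the root numbers of the twists. Theorem \ref{thm:mean} is proved in Section \ref{sec:mean}. We construct the mollifier in Section \ref{sec:moll}, treat the two moments in Sections \ref{sec:first} and \ref{sec:second}, and deduce the main results in Section \ref{sec:end}.

Throughout, $T=\log X$, and $X$ is large in terms of all other parameters. Implied constants may depend on $\chi$, $w$ and $\eps$. A quantity is \emph{negligible} if it is $O(X^{-C})$ for every $C$.

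\section{Review of elliptic curves}\label{sec:review}

\subsection{The Dirichlet coefficients}
We have $|\lambda(n)|\le\tau(n)$. The function $\lambda(p^j)$ depends only on $(a,b)$ modulo $p$, and it is invariant under $(a,b)\mapsto(t^4a,t^6b)$ for $p\nmid t$. Under $\EE$, distinct primes are independent. For $p\ge5$ we have (see \cite[\S4.3]{Y1})
\begin{equation}\label{eq:local}
\EE\lambda(p)=\EE\lambda(p^2)=0,\qquad \EE\lambda(p)^2=1-\tfrac1p,\qquad \EE\mathbf 1_{p\mid D}=\tfrac1p.
\end{equation}
Let $r$ be squarefree and prime to $6$. Expanding the Jacobi symbol by Gauss sums and putting $h=kx$ gives
\begin{equation}\label{eq:fourier}
\lambda(r)=\frac{\omega_r}{r}\sum_{h,k\bmod r}\leg kr e\Big(\frac{h^3\bar k^2+ah+bk}{r}\Big),\qquad|\omega_r|=1.
\end{equation}

\subsection{The twisted L-functions}
Let $q$ be the conductor of $\chi$. For parameters $Q\ge3$ and $y>Q+2$ let
\[
\cD=\{d\text{ prime}:\ y<d\le2y,\ \ d\equiv1\bmod 8q\,Q!\}.
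\]
For fixed $Q$ we have $|\cD|\to\infty$ as $y\to\infty$. For $d\in\cD$ write $\chi_d=\leg{\cdot}{d}$ and $\psi_d=\chi\chi_d$.

Let $(a,b)\in[A,2A]\times[B,2B]$, so that $D\asymp X$. We allow the equation to be nonminimal, and we let $g$ be the product of the primes $p\ge5$ with $p^4\mid a$ and $p^6\mid b$. At most $4AB/g^{10}$ pairs have a given value of $g$, so
\begin{equation}\label{eq:g}
\av{g^2}\ll1.
\end{equation}

By modularity \cite{BCDT} there is a newform $f_d$ attached to the twist of $E_{a,b}$ by $\psi_d$. Thus $L(s,f_d)=L(s,E_{d^2a,d^3b},\chi)$. Its level satisfies $N_d\le16D(qd)^2g^{-12}$, and
\[
L(\hf-s,f_d)=\epsilon_d\,\gamma(s)N_d^{s}L(\hf+s,\bar f_d),\qquad\gamma(s)=(2\pi)^{-2s}\frac{\Gamma(1+s)}{\Gamma(1-s)},\quad|\epsilon_d|=1.
\]
We work with the entire function
\[
Z_d(s)=\sum_n\frac{\psi_d(n)\lambda(n)}{n^{1/2+s}}=L(\hf+s,f_d)\prod_{p\mid6qdg}L_p(\hf+s,f_d)^{-1}.
\]
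Let $\bar Z_d$ be the series with conjugate coefficients. Then
\begin{equation}\label{eq:fe}
Z_d(-s)=\epsilon_d\gamma(s)N_d^s\bar Z_d(s)\sum_xc_d(x)x^{-s},\qquad
\sum_xc_d(x)x^{-s}=\prod_{p\mid6qdg}\frac{L_p(\hf+s,\bar f_d)}{L_p(\hf-s,f_d)}.
\end{equation}
Here $x$ runs over positive rationals with denominator dividing $(6qdg)^2$. The local roots have modulus at most $1$, so uniformly in $d$
\begin{equation}\label{eq:cmass}
\sum_x|c_d(x)|\le\prod_{p\mid6qdg}\Big(\frac{1+p^{-1/2}}{1-p^{-1/2}}\Big)^2\ll g^{1/4}.
\end{equation}
Since $N_d/x\ll_yX$, we have $\log(N_d/x)\le U$, where $U=(1+\eta/4)T$.

\subsection{The approximate functional equation}
To treat values and derivatives together, fix $\nu\in\{0,1\}$ and put
\[
\cZ_d=Z_d(0)+2\nu Z_d'(0)/T.
\]
Fix a smooth function $W$ with $W(x)=1-2\nu x$ for $x\le\frac23+\frac\eta2$ and $W(x)=0$ for $x\ge\frac23+\eta$. The Mellin transform of $n\mapsto W(\log n/T)$ is
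\[
\widetilde W(s)=\frac1{Ts^2}\int W''(x)e^{sTx}\,dx .
\]
Its only pole is at $0$, with principal part $1/s+2\nu/(Ts^2)$. For $\re s>0$ and $j\ge2$,
\begin{equation}\label{eq:decay}
\widetilde W(-s)\ll_jT\,X^{-(2/3+\eta/2)\re s}(|s|T)^{-j}.
\end{equation}
Move the integral of $\widetilde W(s)Z_d(s)$ from $\re s=2$ to $\re s=-2$ and apply \eqref{eq:fe}. This gives
\begin{equation}\label{eq:afe}
\cZ_d=\cA_d+\epsilon_d\sum_xc_d(x)\,\cB_d\big(\log(N_d/x)\big),
\end{equation}
where
\[
\cA_d=\sum_n\frac{\psi_d(n)\lambda(n)}{\sqrt n}W\Big(\frac{\log n}T\Big),\qquad
\cB_d(u)=\sum_n\frac{\bar\psi_d(n)\lambda(n)}{\sqrt n}V(u-\log n),
\]
\[
V(u)=-\frac1{2\pi i}\int_{(c)}\widetilde W(-s)\gamma(s)e^{us}\,ds\qquad(c>0).
\]
Taking $c=1/T$ shows that $V(u)$ and $TV'(u)$ are bounded for $u\le U$. Taking $c$ large shows two further things. For $u\le U$, the terms $n>X^{1/3}$ of $\cB_d(u)$ and $\cB_d'(u)$ are negligible. For $u\le0$, both $\cB_d(u)$ and $\cB_d'(u)$ are $O(e^uX^{-100})$.

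\section{The root number under twisting}\label{sec:root}

Call $(a,b)$ \emph{good} if the powerful part of $D$ is at most $Q$ and no $d\in\cD$ divides $D$. Otherwise call it \emph{bad}.

\begin{prop}\label{prop:root}
For each good pair there is a number $\epsilon(a,b)$ of modulus $1$ such that, for every $d\in\cD$,
\[
\epsilon_d\sum_xc_d(x)=\epsilon(a,b)\chi_d(D),\qquad\sum_x|c_d(x)|\,\big|\log(N_d/x)-T\big|^{1/2}\ll_{Q,y}1.
\]
\end{prop}

\begin{proof}
Let $f$ be the newform attached to the twist of $E_{a,b}$ by $\chi$, with level $N$ and root number $\epsilon_f$. A prime not dividing $6qD$ does not divide $N$. A prime $p\nmid6q$ with $p\,\|\,D$ is of multiplicative reduction, so $p\,\|\,N$. Hence $N\asymp_QX$, and $N/D$ is composed of primes dividing $q\,Q!$. By quadratic reciprocity $\chi_d(p)=1$ for all those primes. Thus $\chi_d(N)=\chi_d(D)$.

Since $d\nmid N$, the twisting formula \cite[\S14.8]{IK} gives $N_d=Nd^2$ and
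\[
\epsilon_d=\epsilon_f\,\chi(d)^2\chi_d(N)\,\tau(\chi_d)^2/d=\epsilon_f\,\chi_d(D),
\]
where $\tau(\chi_d)=\sqrt d$ is the Gauss sum. The Euler factor of $f_d$ at $d$ is $1$. We have $g\le Q$, so at each $p\mid6qg$ the forms $f_d$ and $f$ have the same Euler factor. By \eqref{eq:fe} at $s=0$, the sum $\sum_xc_d(x)$ therefore has modulus $1$ and is independent of $d$. The last assertion holds because $N_d\asymp_{Q,y}X$ and only bounded primes occur in $x$.
\end{proof}

The signs $\chi_d(D)$ are balanced:
\begin{equation}\label{eq:balanced}
\EE\,\chi_d(D)=0.
\end{equation}
Indeed, $\sum_{b\bmod d}\chi_d(4a^3+27b^2)$ is $(d-1)\chi_d(27)$ if $d\mid a$ and $-\chi_d(27)$ otherwise.

\begin{lemma}\label{lem:bad}
We have $\limsup_{X\to\infty}\av{\mathbf 1_{\rm bad}}\le\rho(Q)+O(1/\log y)$, where $\rho(Q)\to0$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, the pairs with $d\mid D$ for some $d\in\cD$ have density $O(1/\log y)$.

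For $5\le p\le X^{1/3}$, there are $O(AB/p^2+A)$ pairs with $p^2\mid D$. This is because $b$ lies in at most two classes modulo $p^2$ if $p\nmid a$, and $p\mid b$ if $p\mid a$. If $p^2\mid D$ with $p>X^{1/3}$, then $27b^2-cp^2=-4a^3$ with $c\ll X^{1/3}$. For given $a$ and $c$ this Pell-type equation has $O(X^\eps)$ solutions with $b,p\le X$, so there are $O(X^{2/3+\eps})$ such pairs. Hence the pairs with $p^2\mid D$ for some $p>Q_1$ have upper density $O(1/Q_1)$. For each $p\le Q_1$, the density of $p^j\mid D$ tends to $0$ as $j\to\infty$. The lemma follows.
\end{proof}

\section{The proof of Theorem \ref{thm:mean}}\label{sec:mean}

We put $\delta=100\eta$, and choose $\eta$ small at the end.

\subsection{Preliminary reductions}
We may assume $(n_1n_2,6)=1$. Let $r$ be the product of the primes $p\nmid m_0$ that divide $n_1n_2$ exactly once. Put $s_i=n_i/(n_i,r)$ and $s=s_1s_2$. Then
\[
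\lambda(n_1)\lambda(n_2)\Phi=\lambda(r)\Psi,\qquad\Psi=\lambda(s_1)\lambda(s_2)\Phi\ll X^\eps.
\]
The function $\Psi$ has period $m=m_0\prod_{p\mid s,\,p\nmid m_0}p$, and
\begin{equation}\label{eq:m}
(r,m)=1,\qquad m\le X^\eta s^{1/2},\qquad rm^2\le X^{2/3+3\eta}.
\end{equation}
Each triple $(r,s_1,s_2)$ arises $O(X^\eps)$ times. The number $s$ is a powerful number times a divisor of $m_0$. So there are $O(X^\eps S^{1/2})$ pairs $(s_1,s_2)$ with $s\le S\le X$.

Write $\Psi=\sum_{h,k\bmod m}\widehat\Psi(h,k)e((ah+bk)/m)$ and $\widehat w(t)=\int w(x)e(xt)\,dx$. By Parseval, $\sum_{h,k\bmod m}|\widehat\Psi(h,k)|^2\ll X^\eps$.

Suppose first that $r=1$. Poisson summation gives
\[
\av\Psi=\sum_{h,k\in\Z}\widehat\Psi(h,k)\,\widehat w(hA/m)\,\widehat w(kB/m).
\]
The term $h=k=0$ is $\EE\Psi$. By \eqref{eq:m} the others are negligible unless $k=0$, $0<|h|\le X^{2\eta}$ and $m\ge X^{1/4}$. At a prime $p\mid m/m_0$, the local factor $\Psi_p$ of $\Psi$ is invariant under $(a,b)\mapsto(t^4a,t^6b)$. So $\widehat\Psi_p(h,0)$ is constant on cosets of the fourth powers, and Parseval gives $\widehat\Psi_p(h,0)\ll p^{-1/2}\sup|\Psi_p|$ for $p\nmid h$. Thus $\widehat\Psi(h,0)\ll X^\eps(|h|m_0/m)^{1/2}$. The terms with $r=1$ therefore contribute $O(X^{-1/8+4\eta})$ in total.

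For $r>1$ we have $\EE\lambda(r)\Psi=0$. It remains to show that
\begin{equation}\label{eq:goal}
\sum_{s_1,s_2}\frac1{\sqrt s}\sum_{1<r\le X^{2/3+\eta}/s}\frac{|\av{\lambda(r)\Psi}|}{\sqrt r}\ll X^{-3\eta},
\end{equation}
where $r$ is squarefree and prime to $6m$.

\subsection{Summing over $a$ and $b$}
Let $H_r=rm/A$ and $K_r=rm/B$. By \eqref{eq:fourier}, the Chinese Remainder Theorem and Poisson summation,
\[
|\av{\lambda(r)\Psi}|=\frac1r\Big|\sum_{k\neq0}\sum_h\leg kr\widehat\Psi(h\bar r,k\bar r)\,e\Big(\frac{h^3\,\overline{k^2m}}{r}\Big)\widehat w\Big(\frac h{H_r}\Big)\widehat w\Big(\frac k{K_r}\Big)\Big|.
\]
We insert the reciprocity relation
\[
\frac{\overline{k^2m}}{r}\equiv-\frac{\bar r}{k^2m}+\frac1{k^2mr}\pmod1
\]
and apply Poisson summation to $h$ modulo $k^2m$. Since $A^3=B^2$, the result is
\begin{equation}\label{eq:dual}
|\av{\lambda(r)\Psi}|=\frac mA\Big|\sum_{v\in\Z}\sum_{k\ne0}C_k(r)J_k(r)\Big|,
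\end{equation}
where, suppressing $v$ from the notation,
\begin{align*}
C_k(r)&=\leg kr\frac1{k^2m}\sum_{h\bmod k^2m}\widehat\Psi(h\bar r,k\bar r)\,e\Big(\frac{vh-h^3\bar r}{k^2m}\Big),\\
J_k(r)&=\widehat w\Big(\frac k{K_r}\Big)\int e\Big(\frac{K_r^2}{k^2}\Big(t^3-\frac{vX^{2/3}}{rm^2}\,t\Big)\Big)\widehat w(t)\,dt.
\end{align*}
We use this formula for $C_k(r)$ for all positive $r$ prime to $2km$, and set $C_k(r)=0$ for the other positive $r$.

The terms with $|k|>X^\eps K_r$ are negligible. So are those with $|v|>X^{4\eta}$, by \eqref{eq:m} and integration by parts. Van der Corput's third derivative test gives
\begin{equation}\label{eq:J}
J_k(r)\ll(|k|/K_r)^{2/3}.
\end{equation}

\subsection{Complete sum calculations}
Let $\sq(k)$ be the largest integer whose square divides $k$. Write $|k|=k_1k_2$, where $k_1$ is the product of the primes $p\nmid6m$ with $p\,\|\,k$.

\begin{lemma}\label{lem:C}
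For $0<|k|\le X$ the following hold.
\begin{enumerate}
\item $C_k(r)\ll X^\eps\sq(k)\,(k,m)^{1/2}\,|k|^{-1}m^{-1/2}$.
\item $C_k(r)\ll X^\eps m^{2/3}k_2^{1/3}|k|^{-1}$.
\item The function $C_k$ has period $4k^2m$. Every frequency in its Fourier expansion has reduced denominator divisible by $k_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace $h$ by $h+kmj$ and average over $j\bmod k$. This shows that
\[
|C_k(r)|\le\frac1{|k|m}\sum_{\substack{h\bmod|k|m\\3h^2\equiv vr\bmod k}}|\widehat\Psi(h\bar r,k\bar r)|.
\]
The congruence has $O(X^\eps\sq(k))$ solutions modulo $k$. Within one such class, $h$ meets $m/(k,m)$ classes modulo $m$, each $(k,m)$ times. By Cauchy and Parseval the class contributes $O(X^\eps m^{1/2}(k,m)^{1/2})$ to the sum.

(2) Write $h=h_0+mu$, with $h_0$ modulo $m$ and $u$ modulo $k^2$. Up to a factor of modulus $1$, the sum over $u$ is $\sum_ue(G(u)/k^2)$, where $G$ is a cubic with leading coefficient $-\bar rm^2$. For $p\mid k_1$, the local sum modulo $p^2$ is at most $p$ times the number of roots of $G'$ modulo $p$, hence at most $2p$. Hua's bound \cite[Theorem 7.1]{V} says that a complete cubic sum modulo $n$ is $O(n^{2/3+\eps})$ if no prime factor of $n$ divides all the nonconstant coefficients. So the local sum modulo $k_2^2$ is $O(m^{2/3}k_2^{4/3+\eps})$, and (2) follows.

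(3) The periodicity is clear. Let $p\mid k_1$, and let $r$ vary in a fixed class modulo $4k^2m/p^2$. Then $\widehat\Psi(h\bar r,k\bar r)$ is constant, and $\leg kr$ is a constant multiple of $\leg rp$. For each $h$, the sum over $r$ is thus a multiple of
\[
\sum_{r\bmod p^2}\leg rp e\Big(\frac{ch^3\bar r}{p^2}\Big),\qquad p\nmid c.
\]
If $p\mid h$, the exponential is $1$ and the sum vanishes. If $p\nmid h$, it vanishes on each class modulo $p$. Hence the frequency $\xi/(4k^2m)$ does not occur when $p^2\mid\xi$.
\end{proof}

\subsection{The ranges that need no average over $r$}
We have
\[
\sum_{k\le X}\frac{\sq(k)(k,m)^{1/2}}k\ll T\sum_{c\mid m}\sum_{n\le X}\frac{n\,c^{1/2}}{[n^2,c]}\le T\sum_{c\mid m}\sum_{n\le X}\frac{(n,c)}n\ll X^\eps.
\]
Let $Y\le X^\eps$. By \eqref{eq:J} and Lemma \ref{lem:C}(1), the terms $|k|\le YK_r$ contribute $O(X^{-1/3+4\eta+\eps}m^{1/2}Y^{2/3})$ to \eqref{eq:dual}. Summing over $r\le R$ with weight $r^{-1/2}$ and using \eqref{eq:m}, we get
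\begin{equation}\label{eq:pointwise}
\ll X^{9\eta/2+\eps}\,(R/X^{2/3})^{1/2}\,s^{1/4}\,Y^{2/3}.
\end{equation}
For $R=X^{2/3+\eta}/s$ this is $X^{5\eta+\eps}s^{-1/4}Y^{2/3}$. It follows that each of the following ranges contributes $O(X^{-19\eta})$ to \eqref{eq:goal}:
\begin{itemize}
\item $s>X^\delta$;
\item $s\le X^\delta$ and $r\le X^{2/3-\delta}$;
\item $|k|\le X^{-\delta}K_r$.
\end{itemize}

\subsection{Estimating the remaining terms}
We may now assume that $m\le X^\delta$, that $R<r\le2R$ with $R=X^{2/3+O(\delta)}$, and that $K^-<|k|\le K^+$, where
\[
K^\pm=X^{\pm\delta}Rm/B=X^{1/6+O(\delta)}.
\]
We claim that for each $|v|\le X^{4\eta}$,
\begin{equation}\label{eq:ls}
\sum_{R<r\le2R}\Big|\sum_kC_k(r)J_k(r)\Big|^2\ll R\,X^{-1/18+O(\delta)}.
\end{equation}
Given this, \eqref{eq:dual} and Cauchy's inequality show that the remaining part of \eqref{eq:goal} is $O(X^{-1/36+O(\delta)})$. This proves the theorem when $\eta$ is small enough. We also take $\eta<1/100$.

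To prove the claim, note that $J_k(u)$ and $RJ_k'(u)$ are $O(X^{O(\delta)})$ for real $u\in[R,2R]$. Write $J_k(r)=J_k(R)+\int_R^rJ_k'(u)\,du$. By Minkowski's inequality it suffices to prove \eqref{eq:ls} with $J_k(r)$ replaced by constants $|\beta_k|\le1$.

Expand $\sum_k\beta_kC_k(r)=\sum_\xi z_\xi\,e(\xi r)$. The frequencies $\xi\bmod1$ have denominator at most $4m(K^+)^2=X^{1/3+O(\delta)}$. By the dual form of the large sieve inequality \cite[Theorem 7.7]{IK},
\[
\sum_{R<r\le2R}\Big|\sum_\xi z_\xi\,e(\xi r)\Big|^2\ll R\,X^{O(\delta)}\sum_\xi|z_\xi|^2.
\]
By Lemma \ref{lem:C}(3), a given $\xi$ occurs in $C_k$ only if $k_1$ divides its denominator. Also $k_2$ is a powerful number times a divisor of $6m$. So $\xi$ occurs for $O(X^\eps(K^+)^{1/2})$ values of $k$. By Cauchy, Parseval and Lemma \ref{lem:C}(2),
\[
\sum_\xi|z_\xi|^2\ll X^{1/12+O(\delta)}\sum_{K^-<|k|\le K^+}\frac{k_2^{2/3}}{k^2}\ll X^{-1/12+O(\delta)}\sum_{k_2\le K^+}k_2^{-1/3}\ll X^{-1/18+O(\delta)}.
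\]
This gives \eqref{eq:ls} and completes the proof of Theorem \ref{thm:mean}. \qed

\section{Mollification}\label{sec:moll}

\subsection{Short functions}
For periodic $\Phi$, let $\len\Phi$ be the least $Y\ge1$ for which $\Phi=\sum_i\Phi_i$, where each $\Phi_i$ has period at most $Y$ and $\sum_i\sup|\Phi_i|\le Y$. This length is subadditive and submultiplicative. Call $\Phi$ \emph{short} if $\len\Phi\le X^\eta$. Theorem \ref{thm:mean} implies that
\begin{equation}\label{eq:transfer}
\av{\Theta\Phi}=\EE\,\Theta\Phi+O(X^{-\eta}),\qquad\Theta=\sum_{n_1n_2\le X^{2/3+\eta}}c(n_1,n_2)\frac{\lambda(n_1)\lambda(n_2)}{\sqrt{n_1n_2}},
\end{equation}
whenever $\Phi$ is short and $c(n_1,n_2)\ll1$. The choice $\Theta=1$ is allowed.

Suppose each $\xi_p$ is a function of $(a,b)$ modulo $p$. Call $\Xi=\sum_p\xi_p$ \emph{tame} if $\sum_p(|\EE\xi_p|+\sup|\xi_p|^2)$ is bounded by an absolute constant. Hoeffding's inequality then gives
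\begin{equation}\label{eq:tame}
\EE\,e^{c|\Xi|}\ll_c1,\qquad\EE|\Xi|^k\le(Ck)^{k/2}.
\end{equation}

\subsection{The mollifier}
Fix $d\in\cD$; we often omit it from the notation. Let $F_p(s)$ be the Euler factor of $Z_d(s)$ at $p\ge5$, and let $F(s)=\prod_{5\le p\le X}F_p(s)$. For $\re s\ge0$, \eqref{eq:local} gives
\begin{equation}\label{eq:logF}
\log F_p(s)\ll p^{-1/2},\qquad\EE\log F_p(s)\ll p^{-1}.
\end{equation}

Let $\theta>0$ be small, and set
\[
\theta_j=\theta e^{-j},\qquad z_j=X^{\theta_j},\qquad\ell_j=\lceil\theta_j^{-3/4}\rceil\qquad(0\le j\le J),
\]
where $J$ is the largest index with $z_J\ge e^2$. Put $z_{J+1}=3$. Let $I_j$ be the set of primes in $(z_{j+1},z_j]$ that are not in $(y,2y]$. With $\exp_\ell(z)=\sum_{i\le\ell}z^i/i!$, define
\[
P_j=\sum_{p\in I_j}\log F_p(0),\qquad P=\sum_jP_j,\qquad M=M_d=\prod_{j=0}^J\exp_{\ell_j}(-P_j).
\]
Each $P_j$ is tame and has length at most $z_j^{O(1)}$. So $M$ and its subproducts have length $X^{O(\theta^{1/4})}$. We take $\theta$ so small that this is at most $X^{\eta/10}$. We shall use the inequality
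\begin{equation}\label{eq:trunc}
|\exp_\ell(z)-e^z|\le e^{-\ell}\sum_i\frac{(e|z|)^i}{i!}\le e^{-\ell+3|z|}.
\end{equation}
Write $F=F_\flat F_\sharp$, where $F_\flat$ is the product over the primes in $\bigcup_jI_j$.

\begin{lemma}\label{lem:model}
Uniformly in $y$ and $d$,
\[
\|F_\flat(0)M\|_4\ll1,\qquad\|F_\flat(0)M-1\|_2\ll\theta,\qquad\|F(s)M\|_4\ll_\theta(2+|s|T)^{O(1)}\quad(\re s\ge0).
\]
The last bound remains true if any Euler factors at primes in $(y,2y]$ are omitted from $F$.
\end{lemma}

\begin{proof}
Let $G_j(s)=\prod_{p\in I_j}F_p(s)$. Its logarithm is tame. By \eqref{eq:tame} and \eqref{eq:trunc},
\begin{equation}\label{eq:block}
\big\|G_j(s)\exp_{\ell_j}(-P_j)-G_j(s)/G_j(0)\big\|_4\ll e^{-\ell_j}.
\end{equation}
The blocks are independent and $\sum_je^{-\ell_j}\ll\theta^2$. Taking $s=0$, we find that $F_\flat(0)M$ has mean, mean square and fourth absolute moment $1+O(\theta^2)$. This gives the first two bounds.

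Now put $\xi_p=\log F_p(s)-\log F_p(0)$ and $\delta_p=\min(1,|s|\log p)$. Then $\xi_p\ll\delta_pp^{-1/2}$ and $\EE\xi_p\ll\delta_p/p$, so $\EE|e^{\xi_p}|^4\le\exp(O(\delta_p/p))$. By \eqref{eq:block} and independence,
\[
\|F_\flat(s)M\|_4\ll\exp\Big(O\Big(\sum_{p\le X}\frac{\delta_p}p\Big)\Big)\ll(2+|s|T)^{O(1)}.
\]
At the primes of $F_\sharp$ we have $\EE|F_p(s)|^4\le\exp(O(1/p))$, by \eqref{eq:logF}. The sum of $1/p$ over these primes is $O_\theta(1)$.
\end{proof}

\subsection{The small primes}
Let $P^*$ be the part of $P$ with $p\le X^{1/\log T}$. Put
\[
\mu=-\frac\kappa2\log T,\qquad\sigma^2=\frac{1+\kappa}2\log T,\qquad\cN_d=\frac{\re P^*-\mu}\sigma.
\]
For $p\nmid6qd$, \eqref{eq:local} shows that $\re\log F_p(0)$ has mean $-\re\chi(p)^2/(2p)$ and variance $(1+\re\chi(p)^2)/(2p)$, both up to $O(p^{-3/2})$. So $\re P^*$ is a sum of bounded independent variables, with mean $\mu+O(\log\log T)$ and variance $\sigma^2+O(\log\log T)$. Its length is $X^{o(1)}$.

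It follows that, under both $\EE$ and $\av{\cdot}$, the moments of $\cN_d$ converge to those of the standard Gaussian measure $\mathsf G$. Hence $\av{\varphi(\cN_d)}\to\int\varphi\,d\mathsf G$ for every continuous $\varphi$ of polynomial growth. By \eqref{eq:transfer} and \eqref{eq:logF} we also have
\begin{equation}\label{eq:PPstar}
\av{|P-P^*|^2}\ll(\log\log T)^2.
\end{equation}

\section{The first moment}\label{sec:first}

The result of this section is unconditional.

\begin{prop}\label{prop:first}
Let $\theta$ be small, and let $\varphi_0$ be a real polynomial with $\int\varphi_0^2\,d\mathsf G\le4$. There exist $Q$ and $y$ such that, for all large $X$,
\[
\frac1{|\cD|}\sum_{d\in\cD}\av{\cZ_dM_d\,\varphi_0(\cN_d)}=\int\varphi_0\,d\mathsf G+O(\theta).
\]
The implied constant does not depend on $\theta$ or $\varphi_0$.
\end{prop}

Write $\Phi_d=\varphi_0(\cN_d)$. The function $M_d\Phi_d$ has length at most $X^{\eta/5}$, and it involves only primes in $\bigcup_jI_j$. We treat the two parts of \eqref{eq:afe} separately.

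\subsection{Evaluating the main term}
By \eqref{eq:transfer}, $\av{\cA M\Phi}=\EE\cA M\Phi+o(1)$. We next remove the cutoff from $\cA$.

Suppose $\Psi$ has period $m\le X^\eta$. By \eqref{eq:local}, $\EE\lambda(n)\Psi=0$ unless $p^3\mid n$ for each prime $p\mid n$ with $p\nmid m$. Summing over such $n$,
\[
\sum_{n>X^{1/2}}\frac{\tau(n)\log n}{\sqrt n}\ll X^{-1/20}\sum_n\frac{\tau(n)}{n^{3/8}}\ll X^{-1/20+\eps}.
\]
Applying this to each piece of $M\Phi$ gives
\[
\av{\cA M\Phi}=\EE\big(F(0)+2\nu F'(0)/T\big)M\Phi+o(1).
\]

The factor $F_\sharp$ is independent of $F_\flat$, $M$ and $\Phi$. Its primes exceed $y$, so \eqref{eq:local} gives $\EE F_\sharp(s)=1+O(y^{-1/4})$ for $|s|\le1/20$. In particular $\EE F_\sharp'(0)\ll y^{-1/4}$. The sum $(\theta T)^{-1}F_\flat'(0)/F_\flat(0)$ is tame. By Lemma \ref{lem:model} and H\"older's inequality,
\begin{equation}\label{eq:main}
\av{\cA_dM_d\Phi_d}=\int\varphi_0\,d\mathsf G+O(\theta+y^{-1/4}).
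\end{equation}

\subsection{Estimating the term with the root number}
Here implied constants may depend on $\theta$ and $\varphi_0$, but not on $Q$ or $y$ unless indicated. Put $Y_d(u)=\cB_d(u)M_d\Phi_d$.

For $u\le U$ we may truncate $\cB_d(u)$ at $X^{1/3}$. Hence \eqref{eq:transfer} applies to the product of any one of these functions with the conjugate of another. Up to a negligible error we also have
\begin{equation}\label{eq:mellin}
Y_d(u)=-\frac1{2\pi i}\int_{(1/T)}\widetilde W(-s)\gamma(s)e^{us}\,\overline{F(\bar s)}\,M_d\Phi_d\,ds,
\end{equation}
and the same holds for $Y_d'(u)$ with an extra factor $s$. By \eqref{eq:decay} and Lemma \ref{lem:model},
\begin{equation}\label{eq:Ybound}
\av{|Y_d(u)|^2}+T^2\av{|Y_d'(u)|^2}\ll1\qquad(0\le u\le U).
\end{equation}

To allow for the variation of the conductor, define $Y_d^*=\big(T\int_{-\infty}^U|Y_d'(u)|^2du\big)^{1/2}$. Then $\av{(Y_d^*)^2}\ll1$. For all $u\le U$,
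\begin{equation}\label{eq:max}
Y_d(u)\ll Y_d^*+X^{-1},\qquad|Y_d(u)-Y_d(T)|\le\Big(\frac{|u-T|}T\Big)^{1/2}Y_d^*.
\end{equation}

By \eqref{eq:afe}, the quantity we must bound is
\[
\mathcal R=\frac1{|\cD|}\sum_{d\in\cD}\Big\langle\epsilon_d\sum_xc_d(x)\,Y_d\big(\log(N_d/x)\big)\Big\rangle.
\]
By \eqref{eq:g}, \eqref{eq:cmass}, \eqref{eq:max} and H\"older's inequality, the bad pairs contribute $O(\av{\mathbf 1_{\rm bad}}^{1/4})$. For a good pair, Proposition \ref{prop:root} and \eqref{eq:max} show that the expression being averaged is
\[
\epsilon(a,b)\,\chi_d(D)\,Y_d(T)+O_{Q,y}(T^{-1/2}Y_d^*).
\]
The factor $\epsilon(a,b)$ does not depend on $d$. Cauchy's inequality therefore gives
\begin{equation}\label{eq:R}
\mathcal R\ll\frac1{|\cD|}\Big\langle\Big|\sum_{d\in\cD}\chi_d(D)Y_d(T)\Big|^2\Big\rangle^{1/2}+\av{\mathbf 1_{\rm bad}}^{1/4}+o(1).
\end{equation}

Expand the square. The diagonal terms are $O(1)$ each, by \eqref{eq:Ybound}. For $d\neq d'$, replace $\av\cdot$ by $\EE$ using \eqref{eq:transfer}, and insert \eqref{eq:mellin} for both $Y_d$ and $Y_{d'}$.

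The class of $(a,b)$ modulo $d$ does not enter the mollifiers or the functions $\Phi_d$, $\Phi_{d'}$. It does not enter the Euler product for $\psi_d$ either, since $\psi_d(d)=0$. It appears only in $\chi_d(D)$ and in one Euler factor for $\psi_{d'}$, and that factor is $1+O(y^{-1/2})$. By \eqref{eq:balanced}, the mean over this class is $O(y^{-1/2})$. H\"older's inequality and Lemma \ref{lem:model} bound the mean of the remaining factors, and the resulting double integral is $O(1)$ by \eqref{eq:decay}.

Each off-diagonal term is thus $O(y^{-1/2})+o(1)$. By \eqref{eq:R} and Lemma \ref{lem:bad},
\[
\mathcal R\ll|\cD|^{-1/2}+y^{-1/4}+\big(\rho(Q)+1/\log y\big)^{1/4}+o(1).
\]
Choose first $Q$ and then $y$ so large that $|\mathcal R|\le\theta$ and $y^{-1/4}\le\theta$. Together with \eqref{eq:main}, this proves Proposition \ref{prop:first}. \qed

\section{The second moment}\label{sec:second}

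\begin{prop}\label{prop:second}
Assume GRH. For small $\theta$ and $d\in\cD$ we have $\av{|\cZ_dM_d|^2}\ll_\theta1$ for all large $X$. The implied constant does not depend on $Q$ or $y$.
\end{prop}

\begin{proof}
By Cauchy's formula it suffices to bound $\av{|Z(s)M|^2}$ uniformly for $|s|\le1/T$. Let $t=\operatorname{Im}s$, and let $\alpha_1(p),\alpha_2(p)$ be the local roots of $f_d$. On GRH, for $e^2\le x\le X$,
\begin{equation}\label{eq:sound}
\log|L(\hf+s,f_d)|\le\re\sum_{p,\,k\ge1}\frac{\alpha_1(p)^k+\alpha_2(p)^k}{kp^{k/2}}\,\omega_x(p^k)+O\Big(\frac T{\log x}\Big),
\end{equation}
where $\omega_x(n)=n^{-1/\log x-it}\max(0,1-\log n/\log x)$. This is Soundararajan's inequality \cite{S}. For $\re s=0$ it is \cite[Theorem 2.1]{C} with $\lambda=1$. The proof there gives the same upper bound at the point $\hf+1/\log x+it$. On GRH the modulus of the completed L-function at $\hf+s$ is even in $\re s$ and increases with $|\re s|$, so \eqref{eq:sound} follows for $|s|\le1/T$.

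Take $x=z_j$. Removing the primes $p\mid6qdg$ from both sides of \eqref{eq:sound} costs at most $\frac14\log g+O(1)$. Hence
\begin{equation}\label{eq:sound2}
\log|Z(s)|\le\re\Big(\sum_{i\ge j}P_i+R_j\Big)+\tfrac14\log g+O(\theta_j^{-1}),
\end{equation}
where $R_j=\sum_{p\le z_j}\xi_p$ is the difference between the weighted sum over the remaining primes and $\sum_{i\ge j}P_i$. Each $\xi_p$ is a function of $(a,b)$ modulo $p$. Since $\omega_x(n)=1+O(\log n/\log x)$, for $p\notin(y,2y]$ we have
\[
\xi_p\ll\frac{\log p}{\sqrt p\,\log z_j},\qquad\EE\xi_p\ll\frac{\log p}{p\log z_j}.
\]
For $p\in(y,2y]$ we have $\xi_p\ll p^{-1/2}$ and $\EE\xi_p\ll1/p$. So $R_j$ is tame, and its length is at most $z_j^{O(1)}$.

Call $j$ \emph{regular} for $(a,b)$ if $|P_j|$ and $|R_j|$ are both at most $\ell_j/10$. Let $k=2\lfloor c/\theta_j\rfloor$, with $c>0$ a small absolute constant. Then $|P_j|^k$ and $|R_j|^k$ are short. By \eqref{eq:transfer}, \eqref{eq:tame} and Markov's inequality,
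\begin{equation}\label{eq:irregular}
\av{\mathbf 1_{j\text{ irregular}}}\ll(100Ck/\ell_j^2)^{k/2}\ll\theta_j^{\,c'/\theta_j}
\end{equation}
for some absolute $c'>0$.

The index $J$ is always regular, since $z_J$ is bounded and $\ell_J\to\infty$. Let $j_0=j_0(a,b)$ be the least index such that all $j\ge j_0$ are regular. If $|P_j|\le\ell_j/10$, then \eqref{eq:trunc} gives
\begin{equation}\label{eq:regular}
\exp_{\ell_j}(-P_j)=e^{-P_j}\big(1+O(e^{-\ell_j/2})\big).
\end{equation}
Applying \eqref{eq:sound2} with $j=j_0$, we obtain
\[
|Z(s)M|\ll g^{1/4}e^{O(1/\theta_{j_0})}\prod_{i<j_0}|\exp_{\ell_i}(-P_i)|.
\]
By \eqref{eq:transfer} and \eqref{eq:tame}, the average of $\prod_{i<j}|\exp_{\ell_i}(-P_i)|^8$ is $\ll e^{O(j)}$. If $j_0=j\ge1$, then $j-1$ is irregular. H\"older's inequality with exponents $4,4,2$, together with \eqref{eq:g} and \eqref{eq:irregular}, now yields
\[
\av{|Z(s)M|^2}\ll e^{O(1/\theta)}+\sum_{j\ge1}e^{O(j+1/\theta_j)}\,\theta_{j-1}^{\,c'/(2\theta_{j-1})}\ll_\theta1.\qedhere
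\]
\end{proof}

\section{The proofs of the main results}\label{sec:end}

\subsection{The proofs of Theorems \ref{thm:value} and \ref{thm:derivative}}
Take $\nu=0$ for Theorem \ref{thm:value}. Take $\nu=1$ and $\chi$ trivial for Theorem \ref{thm:derivative}. Fix a continuous function $0\le\varphi\le1$, compactly supported in $(\alpha,\beta)$, with $\omega=\int\varphi\,d\mathsf G>0$.

We choose the parameters in the following order.
\begin{enumerate}
\item Take $\theta$ so small that the error term in Proposition \ref{prop:first} is below $\omega/8$.
\item Let $C\ge1$ be such that $\av{|\cZ_dM_d|^2}\le C^2$ in Proposition \ref{prop:second}.
\item Take a real polynomial $\varphi_0$ within $\omega/(8C)$ of $\varphi$ in $L^2(\mathsf G)$.
\item Take $Q$ and $y$ as in Proposition \ref{prop:first}.
\end{enumerate}
By Cauchy's inequality, replacing $\varphi_0(\cN_d)$ by $\varphi(\cN_d)$ changes the first moment by at most $\omega/8+o(1)$. So for each large $X$ there is some $d\in\cD$ with
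\[
|\av{\cZ_dM_d\,\varphi(\cN_d)}|\ge\omega/2.
\]
Fix this $d$. Let $\mathcal G$ be the set of pairs with $\varphi(\cN_d)>0$ and $|\cZ M|\ge\omega/5$. By Cauchy's inequality again,
\[
\av{\mathbf 1_{\mathcal G}}\ge c_0,\qquad c_0=\big(\omega/(4C)\big)^2.
\]

Let $j_1$ be a large constant, and put $M'=\prod_{j\ge j_1}\exp_{\ell_j}(-P_j)$. This is the mollifier formed with $\theta_{j_1}$ in place of $\theta$, so Proposition \ref{prop:second} applies to it, for both values of $\nu$. Let $C_1$ be large in terms of $j_1$. We keep only those pairs in $\mathcal G$ for which:
\begin{itemize}
\item $|P_j|\le\ell_j/10$ for $j\ge j_1$, and $|P_j|\le C_1$ for $j<j_1$;
\item $|\cZ M'|\le C_1$ and $|Z(0)M'|\le C_1$;
\item $|P-P^*|\le\sigma^{1/2}$;
\item the powerful part of $D$ is at most $C_1$.
\end{itemize}
We have $\av{|P_j|^2}\ll1$. By this, \eqref{eq:irregular}, Proposition \ref{prop:second}, \eqref{eq:PPstar} and the proof of Lemma \ref{lem:bad}, we can choose $j_1$ and $C_1$ so that the discarded pairs have weight at most $c_0/2$. Thus $\gg X^{5/6}$ pairs remain. From now on implied constants may depend on all the parameters except $X$.

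For a remaining pair, \eqref{eq:regular} gives $|M|\ll|M'|\asymp e^{-\re P}$. Therefore
\begin{equation}\label{eq:size}
|\cZ|\asymp e^{\re P},\qquad Z(0)\ll e^{\re P},\qquad\re P=\mu+\sigma\big(\cN_d+o(1)\big).
\end{equation}

Let $E=E_{d^2a,d^3b}$. Its reduced model is obtained by scaling by an integer $u$ with $u^{12}\mid d^6D$, so $u$ is bounded. Hence $H(E)\asymp X$, and each $E$ arises from boundedly many remaining pairs. Also $g$ is bounded. So $Z(s)$ and $L(\hf+s,E,\chi)$ differ only by Euler factors at bounded primes.

If $\nu=0$, it follows that $|L(\hf,E,\chi)|\asymp e^{\re P}$.

Suppose $\nu=1$. The conductor of $E$ is $\asymp X$. If the root number were $+1$, the functional equation would give $Z'(0)=(-T/2+O(1))Z(0)$. Then $\cZ\ll|Z(0)|/T$, contradicting \eqref{eq:size}. So the root number is $-1$, $Z(0)=0$, and $|L'(\hf,E)|\asymp Te^{\re P}$.

In both cases $\cN_d$ lies in a fixed compact subset of $(\alpha,\beta)$, and $\log\log H(E)=\log T+o(1)$. By \eqref{eq:size}, the required inequalities hold for $E$ when $X$ is large. We have found $\gg X^{5/6}$ such curves of height at most $108(2y)^6X$, for every large $X$. This proves both theorems. \qed

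\subsection{The proofs of the corollaries}
For Corollary \ref{cor:sha}, use the curves just constructed with $\chi$ trivial. Their torsion is bounded, by Mazur's theorem. The powerful part of the discriminant is bounded, so $\prod_pc_p\asymp1$. The point $(a/A,b/B)$ lies in a compact set on which $4a^3+27b^2\ne0$, so homogeneity gives $\Omega_E\asymp X^{-1/12}$. Thus $|\mathcal S(E)|\asymp H^{1/12}|L^{(\nu)}(\hf,E)|$, and the corollary follows.

For Corollary \ref{cor:cyclic}, let $\chi$ be a nontrivial character of $K$. Kato \cite[Corollary 14.3]{Ka} proved that if $L(\hf,E,\chi)\ne0$, then the $\chi$-part of $E(K)\otimes\mathbb C$ vanishes. The nontrivial characters of $K$ are Galois conjugate, so they occur in $E(K)\otimes\mathbb C$ with equal multiplicity. Hence $\operatorname{rank}E(K)=\operatorname{rank}E(\Q)$ for every curve counted by Theorem \ref{thm:value}. \qed

\end{document}
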